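\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\n}{n}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Modular conservation relations]{Conservation relations for modular local theta correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the Kudla--Rallis conservation relations hold over an algebraically closed coefficient field of characteristic $\ell\neq p$. The result covers all irreducible dual pairs of type I and all non-archimedean local fields of characteristic different from two and residue characteristic $p$.
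\end{abstract}

\maketitle

\section{Introduction}

Sun and Zhu \cite{SZ} proved the conservation relations for complex representations over local fields of characteristic zero. This article extends their non-archimedean theorem to $\ell$-modular representations and to function fields, under a condition on $\ell$ which is necessary as well as sufficient.

\subsection{Dual pairs and coefficient fields}

Let $F$ be a non-archimedean local field of characteristic not $2$ and residue characteristic $p$. Let $D$ be $F$, a quadratic extension of $F$, or the quaternion division algebra over $F$, with its standard involution $\iota$. Write $q_D$ for the cardinality of the residue field of $D$.

Fix $\epsilon=\pm1$. The letters $U$ and $V$ denote non-degenerate $\epsilon$-Hermitian and $-\epsilon$-Hermitian spaces over $D$, and ``rank'' means Witt index. We write $G(U)$ for the isometry group of $U$, replaced by its metaplectic cover when $U$ is symplectic. Let $d$ be the largest dimension of an anisotropic $V$. Thus $d=0,1,2,3,4$ according as $U$ is symmetric, quaternionic skew-Hermitian, of unitary type, quaternionic Hermitian, or symplectic. The largest dimension of an anisotropic $U$ is $4-d$.

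Let $R$ be an algebraically closed field of characteristic $\ell\ne p$, possibly $\ell=0$. Unless otherwise stated, representations are smooth and have coefficients in $R$, and $\CS(\Omega)$ is the space of locally constant compactly supported $R$-valued functions on $\Omega$.

\subsection{Witt towers and first occurrence}

Fix a non-trivial character of $F$ and a ring homomorphism $\Z[1/p,\mu_\infty]\to R$. The usual formulas for oscillator representations \cite{MVW,Ku2} have coefficients in $\Z[1/p,\mu_\infty]$, so they define representations over $R$; see also \cite{Tr1}. As in \cite{SZ}, an \emph{enhanced oscillator representation} of $G(U)$ is a pair $\sigma=(V,\omega)$, where $\omega$ is an oscillator representation attached to $U\otimes_DV$, twisted by any character of the isometry group of $U$. The dimension and rank of $\sigma$ are those of $V$.

These pairs are added by taking orthogonal sums and tensor products. The hyperbolic plane gives a pair $\HH$ with representation $\CS(U)$. A \emph{Witt tower} is a class of pairs modulo $\HH$. The Witt towers form a group. It contains the \emph{anti-split tower} $\bt^\circ$, whose anisotropic member has dimension $d$ (see Section \ref{s:W}).

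Let $\CR_\sigma$ be the set of irreducible admissible representations of $G(U)$ which are quotients of $\omega$. Evaluation at $0\in U$ shows that $\CR_\sigma\subset\CR_{\sigma+\HH}$. The \emph{first occurrence index} of $\pi$ in a tower $\bt$ is
\[
\n_\bt(\pi):=\min\{\dim\sigma\mid\sigma\in\bt,\ \pi\in\CR_\sigma\}.
\]
When $U$ is symplectic, $\pi$ is always assumed to be genuine with respect to $\bt$: the kernel of the cover acts on $\pi$ as it does on the members of $\bt$.

\subsection{The conservation relations in characteristic $\ell$}

\begin{thm}\label{main}
Let $U\neq0$. The following are equivalent.
\begin{itemize}
\item[(i)] For all Witt towers $\bt_1,\bt_2$ with $\bt_1-\bt_2=\bt^\circ$, and every irreducible admissible $R$-representation $\pi$ of $G(U)$ which is genuine with respect to them,
\[
\n_{\bt_1}(\pi)+\n_{\bt_2}(\pi)=2\dim U+d.
\]
\item[(ii)] The trivial representation satisfies $\n_{\bt^\circ}(1)=2\dim U+d$.
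\item[(iii)] One has $q_D^{\,i}\neq1$ in $R$ for $1\le i\le\rank U$, and $G(L)$ has no element of order $\ell$ for any non-degenerate line $L\subset U$.
\end{itemize}
When they hold, $\n_\bt(\pi)=\n_{-\bt}(\pi^\vee)$ for all $\bt$ and $\pi$.
\end{thm}

\noindent{\bf Remarks}: (a) Condition (iii) always holds for $\ell=0$. The group $G(L)$ is an extension of a cyclic group by a pro-$p$ group, and the order of the cyclic group divides $q_D-1$. So for isotropic $U$, condition (iii) says just that \emph{the order of $q_D$ modulo $\ell$ exceeds the Witt index of $U$}. Every banal prime satisfies (iii), and so do non-banal ones: for $\mathrm{Sp}_{2r}$, these are the primes modulo which $q_D$ has even order $e$ with $r<e\le2r$.

(b) For $R=\mathbb C$ and $F$ of characteristic zero, (i) is the theorem of Sun and Zhu \cite{SZ}. It was conjectured by Kudla and Rallis, and earlier cases are in \cite{Ra,KR,GG,Mi}. Droschl \cite{Dr1} has given another proof for complex representations of symplectic, orthogonal and unitary groups. Theorem \ref{main} includes the complex case for all type I pairs over function fields of odd characteristic; compare the comment in \cite[Section 6.5]{Tr2}.

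(c) The modular theory for type I pairs is due to Trias \cite{Tr1,Tr2}. For non-quaternionic pairs over $p$-adic fields he proved Howe duality for almost all $\ell$. Droschl \cite{Dr2} proved it for strongly banal $\ell$, through a theorem lifting banal representations to characteristic zero. We know of no earlier treatment of the conservation relations for $\ell>0$. Our proof uses neither Howe duality, nor MVW-involutions, nor a lift of $\pi$.

(d) When (iii) fails, we show that the relation fails for the trivial representation. We do not determine the first occurrences of other representations in that case.

\medskip
The article is arranged as follows. Section \ref{s:about} reduces the theorem to two inequalities and describes the obstacles in characteristic $\ell$. Sections \ref{s:osc} and \ref{s:dps} develop the tools. Section \ref{s:triv} proves the lower bound and the necessity of (iii). Section \ref{s:red} studies degenerate principal series modulo $\ell$, and Section \ref{s:doub} proves the upper bound.

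\section{About the proof of Theorem \ref{main}}\label{s:about}

\subsection{Two inequalities}

We prove the following statements in Sections \ref{s:triv} and \ref{s:doub}.

\begin{prp}\label{lower}
One has $\n_{\bt^\circ}(1)\ge2\dim U+d$ if and only if {\rm(iii)} holds.
\end{prp}

\begin{prp}\label{upper}
If {\rm(iii)} holds and $\bt_1,\bt_2,\pi$ are as in {\rm(i)}, then
$\n_{\bt_1}(\pi)+\n_{\bt_2}(\pi)\le2\dim U+d$.
\end{prp}

The theorem follows as in \cite[Section 2.1]{SZ}. Taking $\pi=1$ and $\bt_2=0$ shows that (i) implies (ii), and (ii) implies (iii) by Proposition \ref{lower}. Assume (iii). Since $1$ is a quotient of $\pi\otimes\pi^\vee$, Proposition \ref{lower} shows that both
\[
\n_{\bt_1}(\pi)+\n_{-\bt_2}(\pi^\vee)\qquad\text{and}\qquad\n_{\bt_2}(\pi)+\n_{-\bt_1}(\pi^\vee)
\]
are at least $2\dim U+d$. By Proposition \ref{upper} for $\pi$ and $\pi^\vee$, their sum is at most twice this number. All four inequalities are therefore equalities, which gives (i) and the last assertion of the theorem.

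\subsection{What changes modulo $\ell$}

Over $\mathbb C$, the upper bound comes from the doubling method. A degenerate principal series of $G(U\oplus U^-)$ maps onto $\pi$, and it is an extension of two theta lifts of the trivial representation, one from each tower. Modulo $\ell$ this description can fail, since (iii) says little about the doubled group. New constituents of two kinds appear.

Those of the first kind belong to unrelated towers. We deal with them by changing the lattice in the family of degenerate principal series over the Witt vectors of $R$. Those of the second kind belong to lower members of the given towers. For these we use both copies of $G(U)$: if neither $\pi$ nor $\pi^\vee$ occurs, then the doubled oscillator representation has neither homomorphisms to $\pi\boxtimes\pi^\vee$ nor extensions by it.

\section{Oscillator representations and Kudla characters}\label{s:osc}

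\subsection{The generalized Witt--Grothendieck group}\label{s:W}

We recall the formalism of \cite[Sections 3 and 4]{SZ}. It rests on the classification of forms, the commutator quotients of classical groups and the formulas for the Schr\"odinger model, which are the same in every characteristic other than $2$. Let $\CW$ be the group denoted there by $\widehat\CW_\infty$. Dimension and rank extend to $\CW$, with $\rank(\sigma+\HH)=\rank\sigma+1$. Write $\sigma\ge0$ if $\rank\sigma\ge0$, and put $\sigma^\vee:=(\dim\sigma)\HH-\sigma$.

\smallskip
(W1) An element $\sigma\ge0$ consists of a space $V$ and an oscillator representation $\omega_{\sigma,U}$ for every $U$. One has
\[
\omega_{\sigma+\tau,U}=\omega_{\sigma,U}\otimes\omega_{\tau,U},\qquad
\omega_{\sigma,U\oplus U'}=\omega_{\sigma,U}\boxtimes\omega_{\sigma,U'},
\]
and $\sigma^\vee$ gives the dual oscillator representation. Every enhanced oscillator representation of $G(U)$ is a character twist of some $\omega_{\sigma,U}$. We put $\omega_{\sigma,U}=0$ if $\sigma\not\ge0$.

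\smallskip
(W2) The elements $\sigma\geq0$ of dimension $0$ are the characters of a compact group $A_\infty$, which is the commutator quotient of $G(U)$ for every isotropic $U$. It is the norm one group of $D$ if $d=2$, and a finite $2$-group otherwise.

\smallskip
(W3) Let $U_n$ be the split space of rank $n$, let $G_n:=G(U_n)$, and let $P_n$ be a Siegel parabolic subgroup. Then $\omega_{\sigma,n}:=\omega_{\sigma,U_n}$ is realized on $\CS(V^n)$, where it commutes with the linear action of the isometry group $G(V)$. Evaluation at $0$ transforms under $P_n$ by
\[
\chi_\sigma=\kappa_\sigma\,|\cdot|^{\dim\sigma/2}.
\]
Here $|\cdot|$ is the module of the action on the Lagrangian, with value group $q_D^{\Z}$. The \emph{Kudla character} $\kappa_\sigma$ is independent of $n$. It is a character of $E^\times/\{aa^\iota\mid a\in E^\times\}$, where $E$ is the centre of $D$, or of a double cover of this group if $d=4$.

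\smallskip
(W4) The kernel of the homomorphism $\sigma\mapsto\kappa_\sigma$ is $\Z\HH\sqcup(\sigma^\circ+\Z\HH)$, where $\sigma^\circ=(\sigma^\circ)^\vee$ is anisotropic of dimension $d$. This element defines $\bt^\circ$. Its space $V^\circ$ contains every anisotropic $V$. If $d=0$, then $\sigma^\circ=\sgn$.

\smallskip
The modulus character of $P_n$ is $\chi_{\theta_n}=|\cdot|^{s_n}$, where
\[
s_n:=n+d/2-1,\qquad\theta_n:=\sigma^\circ+(n-1)\HH.
\]
When working on $G_n$ we define the \emph{complement} of $\sigma$ by $\sigma^c:=\theta_n-\sigma^\vee$. The towers of $\sigma$ and $\sigma^c$ differ by $\bt^\circ$, and
\begin{equation}\label{compl}
\dim\sigma+\dim\sigma^c=2s_n,\qquad\rank\sigma+\rank\sigma^c=n-1.
\end{equation}
On $G_{n-\dim\tau}$, the complement of $\sigma-\tau$ is $\sigma^c-\tau$. We write $\equiv$ for equality over $R$. Evaluation at a suitable lift of $aa^\iota$, for a uniformizer $a$ of $D$, shows that
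\begin{equation}\label{period}
\chi_\sigma\equiv1\quad\Longrightarrow\quad q_D^{\dim\sigma}\equiv1.
\end{equation}

Condition (iii) implies that $\ell\ne2$ and that the compact groups in (W2) and (W3) have no element of order $\ell$. \emph{We assume these two properties throughout, except in Section \ref{s:nec}.} Reduction is then a bijection from complex to $R$-valued characters of these groups, so (W1)--(W4) hold over $R$. If $\ell>0$, the representations $\omega_{\sigma,n}$ involve only roots of unity of order prime to $\ell$. They are therefore also defined over the ring $\CO$ of Witt vectors of $R$.

\subsection{The mixed model}

Let $U=X\oplus U'\oplus X^*$ with $X$ and $X^*$ totally isotropic of dimension $j$. Let $N(X)$ be the unipotent radical of the stabilizer of $X$, and let $Z(X)$ be its subgroup fixing $X^\perp$ pointwise. Then $\omega_{\sigma,U}=\CS(V^j)\otimes\omega_{\sigma,U'}$, and $G(U')\ltimes N(X)$ acts fibrewise over $V^j$. At $y\in V^j$, the group $Z(X)$ acts by the character attached to the Gram matrix of $y$, and $N(X)$ acts through the Heisenberg group of $U'\otimes\operatorname{span}(y)$. For $j=1$ this gives Kudla's exact sequence \cite{Ku1}
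\begin{equation}\label{kudla}
0\to\ind_{G(V)_y}^{G(V)}\omega_{\sigma-\HH,U'}\to(\omega_{\sigma,U})_{N(X)}\to\omega_{\sigma,U'}\to0.
\end{equation}
Here $y$ is a non-zero isotropic vector, and $\mathrm{GL}(X)$ acts on the last term by $\chi_\sigma$.

\subsection{Three lemmas on coinvariants}

Write $H_i$ for smooth homology. Then $\pi\in\CR_\sigma$ if and only if $H_0(G(U),\omega_{\sigma,U}\otimes\pi^\vee)\ne0$. We use Shapiro's lemma and the localization principle \cite[Section 6]{BZ} freely: when a space fibres over a base with trivial action, the homology is a sheaf on the base whose stalks are the homology groups of the fibres.

\begin{lem}\label{kunneth}
Let $A,B$ be representations of $G,G'$ with $H_0(G,A)=H_0(G',B)=0$. Then $H_i(G\times G',A\boxtimes B)=0$ for $i=0,1$.
\end{lem}

\begin{proof}
In the K\"unneth formula, each term of degree at most one has a factor $H_0$.
\end{proof}

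\begin{lem}\label{vanish}
Let $\sigma\ge0$ and $\sigma\notin\Z\HH$.
\begin{itemize}
\item[(a)] If $\rank\sigma<\rank U$, then $H_0(G(U),\omega_{\sigma,U})=0$.
\item[(b)] If $\rank\sigma\le\rank U-3$, then $H_1(G(U),\omega_{\sigma,U})=0$.
\end{itemize}
\end{lem}

\begin{proof}
First let $\sigma$ be anisotropic. For (a) we may restrict to a hyperbolic plane in $U$. If $V=0$, the representation is a non-trivial character. Otherwise, a functional on $\CS(V)$ invariant under the unipotent radical is a multiple of evaluation at $0$, which is not fixed by the Fourier transform.

For (b), take mutually orthogonal hyperbolic planes $A_1,A_2,A_3\subset U$ and an extension $0\to1\to Y\to\omega_{\sigma,U}\to0$. By (a) and Lemma \ref{kunneth}, there is a retraction $\lambda_i:Y\to1$ invariant under $G(A_i)\times G(A_i^\perp)$. The difference $\lambda_1-\lambda_2$ is a $G(A_3)$-invariant functional on $\omega_{\sigma,U}$, so it is zero. The groups $G(A_1^\perp)$ and $G(A_2^\perp)$ generate $G(U)$, so the extension splits.

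Now pass from $\sigma$ to $\sigma+\HH$ by decomposing $U$ into orbits in $\CS(U)\otimes\omega_{\sigma,U}$. It suffices to show that $H_i(G(U)_u,\omega_{\sigma,U})=0$ for each $u\in U$. The stabilizer is $G(U)$, or $G(u^\perp)$, or $G(U')\ltimes N(uD)$ with $U'\cong u^\perp/uD$. The rank of the space drops by at most one, so induction applies, together with \eqref{kudla} in the last case.
\end{proof}

\begin{lem}\label{closed}
Let $U=U'\oplus U''$ be an orthogonal sum and let $Y$ be a representation of $G(U)$. If $H_0(G(U'),\omega_{\sigma,U'}\otimes Y)\ne0$, then $H_0(G(U),\omega_{\sigma+(\dim U'')\HH,U}\otimes Y)\ne0$.
\end{lem}

\begin{proof}
The orbit of a basis of $U''$ is closed in $U^{\dim U''}$ and has the unimodular stabilizer $G(U')$. Restrict functions to this orbit.
\end{proof}

\section{Degenerate principal series and Fourier--Jacobi functors}\label{s:dps}

\subsection{Theta lifts of the trivial representation}

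Let $I_n(\sigma,t)$ be the unnormalized induction from $P_n$ to $G_n$ of $\chi_\sigma t^{v}$, where $|\cdot|=q_D^{-v}$ and $t$ is a unit of the coefficient ring. Put
\[
I_n(\sigma):=I_n(\sigma,1),\qquad\Theta_{\sigma,n}:=H_0(G(V),\omega_{\sigma,n}).
\]
The following is Rallis's theorem \cite{Ra}. We recall the argument of \cite[Chapter 3]{MVW} to check that it works over $R$.

\begin{lem}\label{rallis}
The map $\Phi(\phi)(g)=(g\phi)(0)$ embeds $\Theta_{\sigma,n}$ in $I_n(\sigma)$. It is onto if $\rank\sigma\ge n$.
\end{lem}

\begin{proof}
View $V^n$ as $\Hom(D^n,V)$, and suppose that $\Phi(\phi)=0$. Applying $P_n$ and the partial Fourier transforms, we see that for each subspace $K\subset D^n$ the Gram map pushes $\phi|_{\Hom(D^n/K,V)}\,dx$ forward to zero.

Suppose that $\phi$ vanishes on maps of rank less than $j$. If $K$ has codimension $j$, this restriction is supported on injective maps. There the Gram map is a submersion, and its fibres are the $G(V)$-orbits. Hence all orbital integrals of $\phi$ on the stratum of rank $j$ vanish. By localization, we can change $\phi$ by an element of $\ker(\omega_{\sigma,n}\to\Theta_{\sigma,n})$ so that it vanishes in rank at most $j$. Induction on $j$ gives injectivity.

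For $\sigma=n\HH$ use the model $\CS(U_n^n)$, in which $\Phi$ integrates over $n$-tuples in a Lagrangian. Functions supported on independent tuples already give all of $I_n(n\HH)$. The general case follows on multiplying by sections of $\Theta_{\sigma-n\HH,n}$, which have no common zero.
\end{proof}

Put
\[
\nabla_{\sigma,n}:=I_n(\sigma^c)/\Theta_{\sigma^c,n}.
\]
By \eqref{compl} and Lemma \ref{rallis}, this is zero unless $\sigma\ge0$. We drop the index $n$ when it is understood.

\subsection{The Fourier--Jacobi functors}

For complex representations these functors are a known tool for degenerate principal series; see \cite{We,HS}. Let $\tau\ge0$ have space $T$ of dimension $j\le n$, and put $k=n-j$. Take a totally isotropic $X\subset U_n$ of dimension $j$. The fibre of the mixed model of $\omega_{\tau^\vee,n}$ at a basis of $T$ is a representation of $G_k\ltimes N(X)$ on $\omega_{\tau^\vee,k}$. Define
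\[
\CF_\tau(Y):=(Y\otimes\omega_{\tau^\vee,k})_{N(X)}.
\]
This is an exact functor from representations of $G_n$ to those of $G_k$. It is also defined over $\CO$, and it commutes with change of coefficients. Adding a character to $\tau$ twists it by the inverse character.

\begin{lem}\label{FJ}
{\rm(a)} $\CF_{\tau'}\CF_\tau\cong\CF_{\tau+\tau'}$.

{\rm(b)} $\CF_\tau I_n(\sigma,t)\cong I_k(\sigma-\tau,t)$ and $\CF_\tau\Theta_{\sigma,n}\cong\Theta_{\sigma-\tau,k}$. Hence $\CF_\tau\nabla_{\sigma,n}$ and $\nabla_{\sigma-\tau,k}$ have the same constituents, with multiplicities.

{\rm(c)} Let $j_0=2$ if $d=0$ and $j_0=1$ otherwise, and let $n\geq j_0$. Then $Y$ is killed by all $\CF_\tau$ with $\dim\tau>0$ if and only if $Z(X)$ acts trivially on $Y$ for $\dim X=j_0$.
\end{lem}

\begin{proof}
(a) Let $j'=\dim\tau'$. The composite takes coinvariants under a group $N(X')\rtimes\Hom(X'/X,X)$, where $X\subset X'$. The second factor acts on $\omega_{\tau^\vee,k}=\CS(T^{j'})\otimes\omega_{\tau^\vee,k-j'}$ through simply transitive translations of $T^{j'}$. This representation is thus compactly induced from $N(X')$, and (a) follows from Shapiro's lemma.

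(b) The stabilizer in $Z(X)$ of a Lagrangian meeting $X$ is not in the kernel of a non-degenerate character. So only Lagrangians not meeting $X$ contribute to $\CF_\tau I_n(\sigma,t)$. They form one orbit of $G_k\ltimes N(X)$. Its stabilizer is the product of $P_k$ and a group which acts on $\omega_{\tau^\vee,k}$ as a Lagrangian subgroup of the Heisenberg group. The coinvariants of that subgroup afford $\chi_{\tau^\vee}$, and integration along $N(X)$ contributes $|\cdot|^{-j}$. The product of these is $\chi_\tau^{-1}$, which gives the first formula.

In the mixed model of $\omega_{\sigma,n}$, only the isometric embeddings $y:T\to V$ contribute. There are none unless $\sigma-\tau\ge0$, and then they form one $G(V)$-orbit. Pairing $\omega_{\tau,k}$ with $\omega_{\tau^\vee,k}$ gives
$\CF_\tau\omega_{\sigma,n}=\ind_{G(T^\perp)}^{G(V)}\omega_{\sigma-\tau,k}$.
Now take $G(V)$-coinvariants.

(c) For $\dim X=j_0$ every non-trivial character of $Z(X)$ is non-degenerate. Apply (a) and the Stone--von Neumann theorem.
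\end{proof}

Suppose that $n\ge1$, and $n\ge2$ if $d\le1$. Then the groups $Z(X)$ in (c) generate the commutator subgroup of $G_n$. We call a representation \emph{abelian} if this subgroup acts trivially. Abelian representations, over $R$ or $\CO$, are closed under extensions. Each is the direct sum of its isotypic parts for the characters of $A_\infty$.

\begin{lem}\label{trivconst}
Let $k\ge1$ and $w\in\CW$, and let $X\subset U_k$ be an isotropic line.
\begin{itemize}
\item[(a)] The module $I_k(w)_{N(X)}$ has a two-step filtration, on whose steps $\mathrm{GL}(X)$ acts by $\chi_w$ and $\chi_{w^c}$. This also holds over $\CO$. In particular, $[I_k(w):1]>0$ implies $\chi_w\equiv1$ or $\chi_{w^c}\equiv1$.
\item[(b)] Put $a_w=1$ if $\chi_w\equiv1$, and $a_w=0$ otherwise. Then
\[
[\Theta_{w,k}:1]\le[\Theta_{w-\HH,k-1}:1]+a_w[\Theta_{w,k-1}:1].
\]
\end{itemize}
\end{lem}

\begin{proof}
For (a), use the geometric lemma. The Lagrangians containing $X$ contribute $\chi_w$, and the others contribute $\kappa_w|\cdot|^{s_k-\dim w/2}=\chi_{w^c}$. For (b), take $G(V)$-coinvariants in \eqref{kudla}.
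\end{proof}

\subsection{Types of constituents}

Let $\sigma\ge0$ have dimension $m\le s_n$. Then $m\le n$, except that $m=n+1$ is possible for $d=4$. Call a constituent $Y$ of $\Theta_\sigma$ or $\nabla_\sigma$ \emph{degenerate} if $\CF_\tau Y=0$ for all $\tau$ of dimension $\min(m,n)$.

For such $Y$, choose $\tau$ of largest dimension with $\CF_\tau Y\ne0$. Then $\sigma-\tau\ge0$. Also $k=n-\dim\tau$ is positive, and at least $2$ if $d\le1$. So $\CF_\tau Y$ is abelian, and after adding a character to $\tau$ it contains $1$. We then call $\tau$ a \emph{type} of $Y$. Lemma \ref{trivconst}(a) gives
\begin{equation}\label{type}
\chi_\tau\equiv\chi_\sigma\qquad\text{or}\qquad\chi_\tau\equiv\chi_{\sigma^c}.
\end{equation}

For $F$ of characteristic zero the next result is due to Kudla--Rallis, Kudla--Sweet and Yamana; see \cite[Proposition 5.2]{SZ}.

\begin{prp}\label{char0}
Take as coefficient field $R$ if $\ell=0$, and $\CO[1/\ell]$ if $\ell>0$. Then $\nabla_\sigma\cong\Theta_\sigma$ for all $\sigma\ge0$ of dimension $m\le s_n$. If $m=n+1$, the isomorphism is induced by the inclusion $\Theta_\sigma\subset I_n(\sigma)=I_n(\sigma^c)$.
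\end{prp}

\begin{proof}
By \eqref{period} and \eqref{type} there are no degenerate constituents.

Let $m=n+1$ and $\dim\tau=n$. By \eqref{compl}, exactly one of $\sigma-\tau$ and $\sigma^c-\tau$ is $\ge0$. So $\Theta_\sigma\oplus\Theta_{\sigma^c}\to I_n(\sigma)$ becomes bijective under $\CF_\tau$. The kernel and cokernel of $\Theta_\sigma\to\nabla_\sigma$ have only degenerate constituents, so they vanish.

Let $m\le n$. We first show that $\nabla_{0,k}=1$. This is clear for $k=0$. For $k\ge1$, its dual is the orthogonal of $\Theta_{\theta_k,k}$ in $I_k(0)$. This contains the constants by Lemma \ref{vanish}(a), and unipotent elements act trivially on it by Lemma \ref{FJ}. If $d>0$, they generate a group which is transitive on Lagrangians, and the claim follows. If $d=0$, we must still exclude the function $\sgn$. But $\Theta_{\theta_k,k}=\sgn\cdot\Theta_{(k-1)\HH,k}$, and $\Theta_{(k-1)\HH,k}$ contains a non-zero section with non-negative rational values, whose integral is non-zero.

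Thus $\CF_\sigma\nabla_\sigma=\CF_\sigma\Theta_\sigma=1$, and both $\nabla_\sigma$ and $\Theta_\sigma$ are absolutely irreducible. The representations $I_n(\sigma)$ and $I_n(\sigma^c)$ have the same constituents. Indeed, the standard intertwining operator $I_n(\sigma,t)\to I_n(\sigma^c,t^{-1})$ is generically bijective, and traces of Hecke operators are Laurent polynomials in $t$.

Finally, $[I_k(0):1]=1$. For $s_k\ne0$ this follows by induction from the filtration in Lemma \ref{trivconst}(a), whose step with character $\chi_0$ is $I_{k-1}(0)$. In the remaining case $I_1(0)=1\oplus\sgn$. So only one constituent $Y$ of $I_n(\sigma)$ has $[\CF_\sigma Y:1]>0$, and the proposition follows.
\end{proof}

\section{The trivial representation in the anti-split tower}\label{s:triv}

Let $n=\dim U$. Proposition \ref{lower} asserts that
\[
M(U):=H_0(G(U),\omega_{\theta_n,U})=H_0(G(U),\CS(U^{n-1})\otimes\omega_{\sigma^\circ,U})
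\]
vanishes exactly when (iii) holds.

\subsection{The case of a line}\label{s:line}

Assume (iii), and let $U=L$ be a line. If $d=0$, then $M(L)=0$ because $\sgn\not\equiv1$. Let $d>0$. The group $G(L)$ acts simply transitively on the isotropic lines of $L\oplus L^-\cong U_1$, where a minus sign indicates the opposite form. This identifies $I_1(\sigma^\circ)$ with $\CS(G(L))$, and its $G_1$-invariant functional with a Haar integral. By Lemma \ref{vanish}(a), the integral vanishes on $\Theta_{\sigma^\circ,1}$, which is the span of the matrix coefficients of $\omega_{\sigma^\circ,L}$.

The pro-order of $G(L)$ is invertible in $R$. If $M(L)\ne0$, then $\omega_{\sigma^\circ,L}$ has a fixed vector, so the constant function $1$ is a matrix coefficient. Its integral is non-zero. Hence $M(L)=0$.

\subsection{Sufficiency of (iii)}

The reduction to the null cone is due to Rallis; we follow \cite[Section 6]{SZ}. The homogeneity argument used there would exclude too many primes, so we use the action of $G(V)$ instead.

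Condition (iii) passes to non-degenerate subspaces. Let $n\geq2$ and argue by induction. Localize $M(U)$ along the Gram map on $U^{n-1}$. After a change of basis, a non-zero Gram matrix splits off a non-degenerate block of size $1$, or of size $2$ if $d=4$. Let $U'$ be the orthogonal complement of the corresponding subspace. The stalk is a quotient of a sum of copies of $M(U')=0$. So we may replace $U^{n-1}$ by the cone $\Gamma$ of tuples spanning a totally isotropic subspace.

If $x\in\Gamma$ does not span a Lagrangian, its stabilizer contains $G(U')$ for some non-degenerate $U'\ne0$. One has $H_0(G(U'),\omega_{\sigma^\circ,U'})=0$, by Section \ref{s:line} or by Lemma \ref{vanish}(a). So these orbits contribute nothing. We may therefore assume that $U=U_r$ with $n=2r$. Then $M(U)$ is a quotient of $H_0(G_r,\CS(\Gamma_r)\otimes\omega_{\sigma^\circ,r})$, where $\Gamma_r$ is the set of tuples spanning a Lagrangian.

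Let $V$ be the space of $\theta_n$. We claim that $G(V)$ acts trivially on $M(U)$. If $d=0$, a Siegel unipotent radical of $\mathrm{Sp}(V)$ acts by characters of the Gram matrix. It thus acts trivially, and its conjugates generate $\mathrm{Sp}(V)$.

Let $d>0$. An orbit in $\Gamma_r$ contributes $(\omega_{\sigma^\circ,r})_{N(X)}$ for a Lagrangian $X$. As $V^\circ$ is anisotropic, this is the line given by evaluation at $0$, on which $G(V^\circ)$ acts trivially. Hence $G(V^\circ)$ acts trivially on $M(U)$. Now $G(V)$ is generated by quasi-symmetries \cite{Di}. Each of these is conjugate into $G(V^\circ)$, because $V^\circ$ contains every non-degenerate line. This proves the claim.

Since $\rank\theta_n=2r-1\ge r$, Lemma \ref{rallis} gives $M(U)=H_0(G_r,I_r(\theta_n))$. This is non-zero only if $\chi_{\theta_n}\equiv\chi_{\theta_r}$, that is, $q_D^r\equiv1$. Therefore $M(U)=0$.

\subsection{Necessity of (iii)}\label{s:nec}

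Here $\ell\ne p$ is arbitrary. We use Lemmas \ref{closed}, \ref{rallis} and \ref{FJ}, and Lemma \ref{vanish}(a) for anisotropic $V\ne0$. Their proofs put no condition on $\ell$. By Lemma \ref{closed}, it suffices to find a non-degenerate subspace $U'\ne0$ with $M(U')\ne0$.

If $q_D^i\equiv1$ with $1\le i\le\rank U$, then $\Theta_{\theta_{2i},i}=I_i(\theta_{2i})=I_i(\theta_i)$ has an invariant functional. So $M(U_i)\ne0$.

Suppose that $G(L)$ has an element of order $\ell$. If $d=0$, then $\ell=2$ and $M(L)\ne0$. Let $d>0$. There is a non-zero smooth homomorphism $a:G(L)\to(R,+)$. By Lemma \ref{FJ}, unipotent elements act trivially on $\nabla_{0,1}$. So the orthogonal of $\Theta_{\sigma^\circ,1}$ in $\CS(G(L))$ consists exactly of the constants. Consequently $f\mapsto\int fa$ is non-zero on $\Theta_{\sigma^\circ,1}$. It is $G(L)$-invariant there, because translation changes $a$ by a constant. Thus $M(L)\ne0$, and Proposition \ref{lower} is proved.

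\section{Constituents modulo $\ell$}\label{s:red}

In this section $\ell>0$, condition (iii) holds, and $n=\dim U$. Let $e$ be the order of $q_D$ in $R^\times$, and put $c:=q_D^{e/2}=\pm1\in R$. Since $n\le2\rank U+4-d$ and $\rank U<e$,
\begin{equation}\label{bound}
s_n\le2e+1-d/2,\qquad\text{and}\qquad e\ge2\ \text{ if }d=4.
\end{equation}
In particular $\dim\sigma\le s_n$ implies $\dim\sigma\le2e$, since dimensions are even for $d=0$. If $c=-1$, then $q_D^{j/2}\equiv1$ only when $2e\mid j$.

\subsection{Resonant elements}

Call $w\ge0$ \emph{resonant} if $\chi_w\equiv1$ and $[\Theta_{w,\rank w+1}:1]>0$. By \eqref{period} its dimension is then a multiple of $e$. The only resonant element of dimension zero is $0$.

\begin{lem}\label{res}
{\rm(a)} If $k>\rank w$ and $[\Theta_{w,k}:1]>0$, then $w-j\HH$ is resonant for some $j\ge0$.

{\rm(b)} If $w$ is resonant of dimension $e$, then $c=-1$, and $\kappa_w$ is the non-trivial character $(-1)^v$.

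{\rm(c)} If $0\le j<e$, then $[\Theta_{j\HH,k}:1]\le1$.
\end{lem}

\begin{proof}
(a) Consider the pairs $(w',k')$ with $w'=w-j\HH$, $j\geq0$, $k'>\rank w'$ and $[\Theta_{w',k'}:1]>0$. Take one with $k'$ minimal. In Lemma \ref{trivconst}(b) the first term on the right vanishes by minimality. So $\chi_{w'}\equiv1$ and $[\Theta_{w',k'-1}:1]>0$. Minimality then forces $k'=\rank w'+1$.

(b) We have $\kappa_w\equiv c^{\,v}$. Suppose that $c=1$. Then $e$ is odd and $\kappa_w=1$. By (W4), $d$ is odd and $w=\theta_k$ with $k=(e-d)/2+1$. So $D$ is a quaternion algebra, and the residue cardinality $q$ of $F$ has order $e$ modulo $\ell$. Moreover $I_k(w)=I_k(0)$ over $R$, and $\Theta_{w,k}$ lies in the kernel of its invariant functional. We get a contradiction once we show that $[I_k(0):1]=1$.

If $e=1$, then $d=k=1$ and $I_1(0)=\CS(\mathbb P^1(F))$. As $q\equiv1$ and $\ell\ne2$, this is the sum of the trivial and Steinberg representations of $\mathrm{SL}_2(F)$ \cite{Vi1}.

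If $e>1$, then $k<e$. A primitive $\ell$-th root of unity has odd degree $e$ over $F$ and is not conjugate to its inverse. A non-trivial primary component of an element of order $\ell$ in $G_k$ would therefore be totally isotropic, of $D$-dimension divisible by $e$. So there is no such element, and invariants under compact open subgroups are exact. A special maximal compact subgroup fixes only the constants in $I_k(0)$, which gives multiplicity one.

(c) Apply Lemma \ref{trivconst}(b) repeatedly, noting that $\chi_{i\HH}\not\equiv1$ for $0<i<e$.
\end{proof}

For $\sigma\ge0$ with $\dim\sigma\le s_n$, write $\sigma^\flat$ for an element
\[
\sigma-j\HH\ge0\qquad\text{with $j\ge1$ and }\chi_{\sigma-j\HH}\equiv\chi_{\sigma^c}.
\]
There is at most one, since $\dim\sigma\le2e$.

\begin{lem}\label{types}
Let $\sigma\ge0$ have dimension $m\le s_n$. Every type $\tau$ of a degenerate constituent of $\Theta_\sigma$ satisfies one of the following:
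\begin{enumerate}
\item $\tau=\sigma-w$ with $w$ resonant of dimension $e$;
\item $\tau=\sigma^\flat$;
\item $\dim\tau=0$, $m=2e$ and $\chi_\tau\equiv\chi_\sigma$;
\item $\dim\tau=0$ and $s_n=2e+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=n-\dim\tau\ge1$. Since $2\rank(\sigma-\tau)\le m-\dim\tau\le k+d/2-1$,
\begin{equation}\label{rk}
\rank(\sigma-\tau)<k,\quad\text{unless $d=4$, $k=1$ and $\sigma-\tau=\HH$.}
\end{equation}
In the excluded case Lemma \ref{trivconst}(a) would give $e=1$, contrary to \eqref{bound}. So Lemma \ref{res}(a) gives $\tau=\sigma-j\HH-w$ with $w$ resonant.

If $j=0$, we are in case (1) or (3). If $j>0$ and $\chi_\tau\equiv\chi_\sigma$, then $e\mid j$ and we are in case (3). Otherwise $\sigma-j\HH=\sigma^\flat$ by \eqref{type}. If $w=0$, this is case (2). If $w\ne0$, then $\dim w=e$ and $c=-1$. Hence $\dim\sigma^c\ge\dim\sigma^\flat+2e$, and
\begin{equation}\label{edge}
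2s_n\ge(\dim\sigma^\flat+2)+(\dim\sigma^\flat+2e)\ge4e+2.
\end{equation}
By \eqref{bound} these are equalities, which is case (4).
\end{proof}

There are finitely many such types, and $1$ has finite multiplicity in each admissible representation $\CF_\tau\Theta_\sigma$. So $\Theta_\sigma$ has finite length.

\subsection{The list of constituents}\label{s:list}

Fix $\sigma_2\ge0$ with $\dim\sigma_2\le s_n$. Put $\sigma_1=\sigma_2^c$, and $\sigma_3=\sigma_2^\flat$ if this exists. Write $m_i=\dim\sigma_i$ and $\Theta_i=\Theta_{\sigma_i}$. Let
\[
\CT:=\{\sigma_2-w\ge0\mid w\text{ is resonant of dimension }e\}.
\]
Each $\tau\in\CT\cup\{\sigma_3\}$ has dimension less than $\min(m_2,n)$. Let $L_\tau$ be the unique constituent of $\Theta_\tau$ not killed by $\CF_\tau$, and put $L_3=L_{\sigma_3}$.

Call a character $\xi$ of $G_n$ \emph{exceptional} if $s_n=2e+1$, or if $m_2=2e$ and $\chi_\xi\equiv\chi_{\sigma_2}$.

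\begin{prp}\label{list}
{\rm(a)} For $\tau\in\CT\cup\{\sigma_3\}$, the constituents of $\Theta_\tau$ other than $L_\tau$ are exceptional characters.

{\rm(b)} Each degenerate constituent of $\Theta_2$ has a type in $\CT$, or is isomorphic to $L_3$, or is an exceptional character.

{\rm(c)} If $\tau\in\CT$ is not an exceptional character, then $\CF_\tau$ kills all exceptional characters.
\end{prp}

\begin{proof}
(a) Apply Lemma \ref{types} to $\tau$. Case (3) cannot occur, and case (4) gives exceptional characters.

Let $\tau\in\CT$, so that $c=-1$ and $\dim\tau\le e$. Case (1) forces $m_2=2e$ and gives an exceptional character. In case (2), $\dim\tau^c-\dim\tau^\flat$ is a multiple of $2e$ which exceeds $\dim\tau^c-\dim\tau\ge2e$. So $2s_n\ge2\dim\tau^\flat+2+4e$, and $\tau^\flat$ is an exceptional character.

Let $\tau=\sigma_3$. Case (1) is covered by \eqref{edge} for $\sigma=\sigma_2$. In case (2), note that $\chi_{\sigma_3^c}\equiv\chi_{\sigma_2}$. Therefore
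\begin{equation}\label{flat2}
\text{if $\sigma_3^\flat$ exists, then $\dim\sigma_3^\flat=0$ and $\sigma_2=\sigma_3^\flat+e\HH$.}
\end{equation}
Thus $\sigma_3^\flat$ is an exceptional character.

(b) By Lemma \ref{types} we need only identify a constituent of type $\sigma_3$, and we may assume that $m_3>0$. Write $\sigma_2=\sigma_3+j\HH$, so that $j<e$. By Lemma \ref{res}(c), $[\CF_{\sigma_3}\Theta_2:1]\le1$. It therefore suffices to show that $L_3$ is a constituent of $\Theta_2$. We use a form of Ikeda's map \cite{Ik}.

Let $V$ be the space of $\sigma_2$, and let $Y\subset V$ be totally isotropic of dimension $j$, with stabilizer $Q\subset G(V)$. For $\phi\in\CS(V^n)$, let $\phi_Y\in\Theta_3$ be the class of the function
\[
x\mapsto\int_{Y^n}\phi(x+y)\,dy,\qquad x\in(Y^\perp/Y)^n.
\]
The map $\phi\mapsto\phi_Y$ is $G_n$-equivariant, and it transforms under $Q$ by $|\cdot|_Y^n$. The modulus character of $Q$ is $|\cdot|_Y^{m_3+j+1-d/2}$. The two exponents differ by $(m_1-m_3)/2$, so the two characters agree over $R$. Integration over $Q\backslash G(V)$ thus defines a $G_n$-map $\Theta_2\to\Theta_3$.

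Compose it with the map $\Theta_{\sigma_3,n}\to\Theta_{\sigma_3,n-j}$ which sets the first $j$ variables to zero. On $\phi'\otimes\phi''\in\CS(V^j)\otimes\CS(V^{n-j})$ the integrand is $(\int_{Y^j}\phi')\,\phi''_Y$. As $\phi'$ varies, the first factor is an arbitrary locally constant section over $Q\backslash G(V)$. So the composite is onto. Since $n-j\ge m_3>0$, its target is not killed by $\CF_{\sigma_3}$. Hence the image in $\Theta_3$ is not abelian, and by (a) it has $L_3$ as a constituent.

(c) This is clear if $\dim\tau>0$. Otherwise $m_2=e$ and $s_n\ne2e+1$, so there are no exceptional characters.
\end{proof}

\subsection{Lattices}\label{s:latt}

A superscript $\CO$ denotes the integral version of a representation: $\Theta_\sigma^\CO$ is the image of $\omega_{\sigma,n}^\CO$ in $I_n^\CO(\sigma)$, and $\nabla_\sigma^\CO=I_n^\CO(\sigma^c)/\Theta_{\sigma^c}^\CO$. By Lemma \ref{rallis} over $R$, both are torsion-free, and they reduce to $\Theta_\sigma$ and $\nabla_\sigma$.

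Let $\sigma\ge0$ have dimension $m\le s_n$. By Proposition \ref{char0} we may regard $\Theta_\sigma^\CO$ and $\nabla_\sigma^\CO$ as lattices in one representation. Since $\Theta_\sigma$ has finite length, they are commensurable and their reductions have the same constituents (the Brauer--Nesbitt principle \cite{Vi2}). We normalize the identification so that
\begin{equation}\label{norm}
\CF_\tau\Theta_\sigma^\CO=\CF_\tau\nabla_\sigma^\CO\qquad\text{whenever }\dim\tau=\min(m,n).
\end{equation}
For $m\le n$ this is a matter of scaling one lattice of rank one. For $m=n+1$ it holds for the natural map, by the argument of Proposition \ref{char0}.

\section{The doubling method and the upper bound}\label{s:doub}

Assume (iii), and put $n=\dim U$ and $G=G(U)$. We prove the following dichotomy.

\begin{prp}\label{dich}
Let $\sigma_2\in\CW$ and $\sigma_1=\sigma_2^c$. Every irreducible admissible $\pi$ which is genuine with respect to them lies in $\CR_{\sigma_1}\cup\CR_{\sigma_2}$.
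\end{prp}

This implies Proposition \ref{upper}. After twisting by a character, both towers come from $\CW$. If the upper bound failed, it would fail by at least $2$, by parity. The element over $\bt_1$ of dimension $\n_{\bt_1}(\pi)-2$ and its complement would then contradict Proposition \ref{dich}.

\subsection{Zeta integrals}

Identify $U\oplus U^-$ with $U_n$, and let $P_n$ stabilize the diagonal. This gives a homomorphism $G\times G\to G_n$. Let $\eta$ be the restriction of $\kappa_{\sigma_1}=\kappa_{\sigma_2}$ to the diagonal copy of $G$. For $\sigma$ in either tower,
\begin{equation}\label{double}
\omega_{\sigma,n}|_{G\times G}=\omega_{\sigma,U}\boxtimes(\eta\otimes\omega_{\sigma^\vee,U}).
\end{equation}
Put $\Pi:=\pi\boxtimes(\eta\otimes\pi^\vee)$. The next lemma is the rationality of the doubling zeta integral; compare \cite{KR}, and \cite{Gi} for general coefficients.

\begin{lem}\label{zeta}
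For an indeterminate $t$, there is a non-zero $R[t^{\pm1}]$-linear $G\times G$-map
$I_n(\sigma_1,t)\to\Pi\otimes R[t^{\pm1}]$.
\end{lem}

\begin{proof}
Filter $I_n(\sigma_1,t)\otimes\Pi^\vee$ by the finitely many $G\times G$-orbits of Lagrangians. The open orbit contributes $R[t^{\pm1}]$ to $H_0$.

Any other Lagrangian meets $U$ and $U^-$ in non-zero subspaces $X$ and $X'$. Its stabilizer contains $N=N(X)\times N(X')$. It also contains an element $z$ which is central modulo $N$ and acts on $X$ by a scalar of absolute value different from $1$. This element acts on the inducing character by a constant times a non-zero power of $t$. On the finitely generated admissible module $(\Pi^\vee)_N$ it satisfies a polynomial over $R$. Central elements act trivially on homology, so the homology of this orbit is killed by a non-zero Laurent polynomial.

Thus $H_0(G\times G,I_n(\sigma_1,t)\otimes\Pi^\vee)$ modulo torsion is a non-zero fractional ideal of $R[t^{\pm1}]$. The lemma follows from the admissibility of $\Pi$.
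\end{proof}

Call a representation $Y$ of $G\times G$, over $R$ or $\CO$, \emph{null} if $\Hom(Y,\Pi)=0$. Call it \emph{strongly null} if also $\Ext^1(Y,\Pi)=0$. For a representation over $R$, the latter condition is the same over $R$ and over $\CO$. Both classes are closed under extensions, and quotients of null modules are null. For $Y'\subset Y$, the long exact sequence gives two more rules:
\begin{itemize}
\item if $Y$ is null and $Y/Y'$ is strongly null, then $Y'$ is null;
\item if $Y$ is strongly null and $Y'$ is null, then $Y/Y'$ is strongly null.
\end{itemize}

\subsection{First reductions}

By symmetry we may assume that $\dim\sigma_2\le s_n$. \emph{Suppose from now on that $\pi\notin\CR_{\sigma_1}\cup\CR_{\sigma_2}$.} Then $\Theta_{\sigma_1}$ and $\Theta_{\sigma_2}$ are null. The leading term at $t=1$ of the map in Lemma \ref{zeta} shows that $I_n(\sigma_1)$ is not null. This is a contradiction if $\sigma_2\not\ge0$, since then $I_n(\sigma_1)=\Theta_{\sigma_1}$. It is also a contradiction if $\ell=0$, by Proposition \ref{char0}.

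So let $\ell>0$ and $\sigma_2\ge0$, and use the notation of Section \ref{s:list}. By induction on $\rank\sigma_2$ we have $\pi\in\CR_{\sigma_1+\HH}$. Since $(\sigma_1+\HH)+(\sigma_2-\HH)^\vee=\theta_n$, Proposition \ref{lower} gives
\begin{equation}\label{dualnon}
\pi^\vee\notin\CR_{(\sigma_2-\HH)^\vee}.
\end{equation}

\begin{lem}\label{strong}
The representation $\Theta_3$ and all exceptional characters are strongly null.
\end{lem}

\begin{proof}
By \eqref{double}, \eqref{dualnon} and Lemma \ref{kunneth}, $\omega_{\sigma_3,n}$ is strongly null. The kernel of $\omega_{\sigma_3,n}\to\Theta_3$ is a sum of quotients of $\omega_{\sigma_3,n}$, so it is null. This proves the first claim.

If $m_2=2e$ and $\chi_\xi\equiv\chi_{\sigma_2}$, then $\xi$ lies in the tower of $\sigma_1$ or of $\sigma_2$, by (W4). So $\pi\ne\xi|_G$, and \eqref{double} and Lemma \ref{kunneth} apply again.

Let $s_n=2e+1$. Then $d=0$, and $n=2r+4$ with $r=\rank U=e-1$. By Lemma \ref{kunneth}, it suffices to show that $\pi$ is not the restriction of a character of $G_n$. Suppose that it is. After twisting, $\sigma_1=a\HH$ with $a\ge r+2$, and $\sigma_2$ lies in the tower of $\sgn$. On the reflection in a vector $u$, the value of $\pi$ is $\pm\beta(\langle u,u\rangle)$, for a fixed sign and a quadratic character $\beta$. Here $\beta\ne1$, since $\pi\ne1,\sgn$.

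So $\pi$ is trivial on $\mathrm O(B)$, where $B$ is a suitable multiple of the norm form attached to $\beta$. The anisotropic kernel of $U$ has dimension $4$, so it contains $B$. Put $U'=B\oplus U_r\subset U$, and consider the null cone in $U'^{\,r}$. Its open orbit has the unimodular stabilizer $\mathrm O(B)\ltimes N$, with $N$ unipotent, so it carries a $\pi$-equivariant measure.

The other orbits have stabilizers $\mathrm O(B\oplus U_i)\ltimes N'$ with $i\ge1$. In these groups the unipotent elements generate a subgroup of $2$-power index, so $H_1$ with coefficients in $\pi$ vanishes. The measure therefore extends equivariantly to the cone, which is closed. Lemma \ref{closed} gives $\pi\in\CR_{(r+2)\HH}\subset\CR_{\sigma_1}$, a contradiction.
\end{proof}

\subsection{Changing the lattice}

Let $t_0\in\CO$ with $t_0\equiv1$ and $t_0\neq1$. Let $\CC$ be a torsion-free quotient of the $G_n$-module $I_n^\CO(\sigma_1,t_0)$. Working over $\CO[t^{\pm1}]$, put
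\[
\Lambda:=\ker\bigl(I_n^\CO(\sigma_1,t)\to\CC\bigr),\qquad J:=\Lambda/(t-1)\Lambda.
\]
Since $t-1$ acts injectively on $\CC$, we have
\[
J=\ker\bigl(I_n^\CO(\sigma_1)\to\CC/(t_0-1)\CC\bigr).
\]
Put $J_1:=J\cap\Theta_1^\CO$, and let $J_2=J/J_1$ be the image of $J$ in $\nabla_{\sigma_2}^\CO$.

\begin{lem}\label{notnull}
At least one of $J_1$ and $J_2$ is not null.
\end{lem}

\begin{proof}
As $\CC$ is torsion-free, $\Lambda/\ell\Lambda$ is a submodule of $I_n(\sigma_1,t)$, and it contains $(t-1)I_n(\sigma_1,t)$. Restrict the map of Lemma \ref{zeta} to it, divide by the largest possible power of $t-1$, and set $t=1$. This gives a non-zero map $J\to\Pi$.
\end{proof}

We now choose $\CC$ so that both modules are null.

\begin{lem}\label{key}
Suppose that $\sigma_3$ does not exist, or that $L_3$ is strongly null. Then there is a choice of $\CC$ for which $J_1$ and $J_2$ are null.
\end{lem}

\begin{proof}
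If $\CT$ is empty, take $\CC=0$. Otherwise put $t_0=-q_D^{-e/2}$. By Lemma \ref{res}(b), $t_0\equiv1$ and $I_n^\CO(\sigma_1,t_0)=I_n^\CO(\tau^c)$ for every $\tau\in\CT$. Let $\CC$ be the image of this module in $\bigoplus_{\tau\in\CT}\nabla_\tau^\CO$. The constituents of $\CC/(t_0-1)\CC$ are among the $L_\tau$ with $\tau\in\CT$ and the exceptional characters.

In Steps 1--3, fix $\tau\in\CT$ which is not an exceptional character, and put $k=n-\dim\tau$. Each $\CF_\tau\nabla_{\tau'}^\CO$ is zero or affords the character $\tau'-\tau$. So $\CF_\tau\CC$ is abelian, and its invariant part is $\CF_\tau\nabla_\tau^\CO\cong\CO$.

\smallskip\noindent
\emph{Step 1: none of $\CF_\tau\Theta_1^\CO$, $\CF_\tau\Theta_2^\CO$, $\CF_\tau J$ has a non-zero invariant functional with values in $R$.}

The elements $\sigma_1-\tau$ and $\sigma_2-\tau$ have non-trivial Kudla character. Their ranks are less than $k$, by \eqref{compl} and \eqref{rk}. So Lemma \ref{vanish}(a) settles the first two cases.

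For the third, let $\lambda:\CF_\tau\Lambda\to R$ be invariant. Push out the sequence
\[
0\to\CF_\tau\Lambda\to I_k^\CO(\theta_k,t/t_0)\to\CF_\tau\CC\to0
\]
along $\lambda$. The result is abelian, and its invariant part is an extension of $\CO$ by $R$, which splits. Hence $\lambda$ extends to an invariant functional on the middle term. The coinvariants of that term are $\CO[t^{\pm1}]/(t-t_0)=\CO$, so they coincide with its quotient $\CF_\tau\nabla_\tau^\CO$. As $\CF_\tau\Lambda$ maps to zero there, $\lambda=0$.

\smallskip\noindent
\emph{Step 2: if $\sigma_3$ exists, then $H_i(G_k,\CF_\tau L_3)=0$ for $i=0,1$.}

By Proposition \ref{list}, $\CF_\tau L_3=\Theta_{w,k}$ with $w=\sigma_3-\tau$. We may assume that $w\ge0$. Then $m_2-e\le m_3\le m_2-2$, so $e\ge2$. Since $c=-1$, we have $m_3\le m_1-2e$, and so $m_3+\dim\tau\le2s_n-3e$. Let $a$ be the dimension of the anisotropic part of $w$. Then
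\[
k-\rank w=n-\frac{m_3+\dim\tau}2+\frac a2\ \ge\ 4-\frac d2+\frac a2\ >2.
\]
The last inequality uses that $\kappa_w\ne1$, which forces $a>0$ when $d=4$. By Lemma \ref{vanish}, $H_0$ and $H_1$ of $\omega_{w,k}$ vanish. The kernel of $\omega_{w,k}\to\Theta_{w,k}$ is a sum of quotients of $\omega_{w,k}$, so its $H_0$ vanishes too. The claim follows.

\smallskip\noindent
\emph{Step 3: none of the three modules
\[
\Theta_1^\CO/J_1,\qquad(\Theta_2^\CO+J_2)/J_2,\qquad(\Theta_2^\CO+J_2)/\Theta_2^\CO
\]
has a constituent of type $\tau$.}

Each has finite length, and they are quotients of $\Theta_1^\CO$, $\Theta_2^\CO$ and $J$ respectively. Let $M$ be one of them, and suppose that it has a constituent of type $\tau$. By Step 1, it suffices to produce a non-zero invariant functional on $\CF_\tau M$.

The first module embeds in $\CC/(t_0-1)\CC$. In this case $\CF_\tau M$ is abelian and has $1$ as a constituent, so the functional exists.

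For the other two, \eqref{norm} shows that all constituents of $M$ are degenerate constituents of $\Theta_2$. In a composition series, take the highest factor $Y$ for which $\CF_\tau Y$ has a non-zero invariant functional. Let $Y'$ be a higher factor. By Proposition \ref{list}, either $\CF_\tau Y'$ is a sum of non-trivial characters, possibly empty, or $Y'\cong L_3$. In both cases $\Hom(\CF_\tau Y',1)=\Ext^1(\CF_\tau Y',1)=0$, by Step 2 in the second case. So the functional extends to $\CF_\tau M$.

\smallskip\noindent
\emph{Step 4.} By Step 3 and Proposition \ref{list}, every constituent of the three modules is $L_3$ or an exceptional character. So the three modules are strongly null. Since $\Theta_1^\CO$ is null, so is $J_1$. Since $\Theta_2^\CO$ is null, so is $\Theta_2^\CO+J_2$, and hence so is $J_2$.
\end{proof}

\subsection{Two boundary cases and conclusion of the proof}

It remains to examine $L_3$. Let $\Theta'$ be the smallest submodule of $\Theta_3$ having $L_3$ as a constituent. Both $\Theta_3/\Theta'$ and $\ker(\Theta'\to L_3)$ are sums of exceptional characters. By Lemma \ref{strong}, $\Theta'$ and $L_3$ are null. If $\Theta'$ is strongly null, then so is $L_3$, and Lemmas \ref{notnull} and \ref{key} give the required contradiction. This applies whenever $\Theta'=\Theta_3$.

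Suppose that $\Theta'\ne\Theta_3$. Then $m_3>0$, and $\Theta_3$ has a character $\xi$ as a quotient. Lemma \ref{vanish}(a) gives $\sigma_3=\xi+j\HH$ with $0<j<e$, and Lemma \ref{trivconst}(a) gives $\xi=\sigma_3^\flat$. After twisting, \eqref{flat2} lets us assume that $\xi=1$ and $\sigma_2=e\HH$.

Now $m_3$ is even, $0<m_3<2e$, and $q_D^{(m_1-m_3)/2}\equiv1$. Also $2e\le m_1\le2e+2-d$, and $m_1$ has the parity of $d$. Only two cases are possible.

\medskip\noindent
{\bf Case 1}: $d=0$, $e\ge2$, $n=m_1=2e+2$ and $\sigma_3=\HH$.

Here $\rank U=e-1$ and $\eta=1$. We show that $\Theta'$ is still strongly null. By Lemma \ref{res}(c), $\Theta_3/\Theta'=1$. So $\Theta'$ is the quotient of
\[
K:=\ker\bigl(\CS(U)\boxtimes\CS(U)\to\Theta_3\to1\bigr)
\]
by a null submodule. Put $I:=H_0(G,\CS(U))$ and $A:=\ker(\CS(U)\to I)$. Then $K$ is filtered by $A\boxtimes\CS(U)$, $I\boxtimes A$ and a module with trivial action. Neither $\pi$ nor $\pi^\vee$ lies in $\CR_\HH$, by \eqref{dualnon}. By Lemma \ref{kunneth}, it suffices to show that $\Hom_G(A,\rho)=0$ for $\rho=\pi,\pi^\vee$.

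We first check that
\begin{equation}\label{punct}
\Hom_G(\CS(U\setminus\{0\}),\rho)=0.
\end{equation}
The module $\CS(U\setminus\{0\})$ is a quotient of $\CS(U^2)$: restrict to the closed set $\langle u,u'\rangle=1$ and integrate over $u'$. So \eqref{punct} holds for $\pi$, and by \eqref{dualnon} it holds for $\pi^\vee$ if $e\ge3$.

Suppose that $e=2$ and that it fails for $\pi^\vee$. Write $U=B\oplus U_1$ with $B$ anisotropic, and let $P$ be the stabilizer of an isotropic line in $U_1$. Orbits of non-isotropic vectors are closed and $\pi^\vee\notin\CR_\HH$. So $\pi^\vee$ is a quotient of the space of functions on the non-zero isotropic vectors. Hence $\pi$ embeds in a representation induced from a character of $P$ trivial on $\mathrm O(B)$, and $\pi^\vee$ is a quotient of such a representation.

As $\pi$ is not cuspidal, neither is $\pi^\vee$. Its Jacquet module is therefore non-zero and filtered by characters trivial on $\mathrm O(B)$. Thus $H_0(\mathrm O(B),\pi^\vee)\ne0$, and Lemma \ref{closed} gives $\pi\in\CR_{2\HH}=\CR_{\sigma_2}$. This contradiction proves \eqref{punct}.

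The group $\mathrm{SL}_2(F)$ acts on $\CS(U)$ and commutes with $G$. Apply Lemma \ref{rallis} with the two members of the pair exchanged. It shows that $I$ is induced from $|\cdot|^{e+1}\equiv|\cdot|$. So $I$ is the restriction of the normalized principal series $1\times1$ of $\mathrm{GL}_2(F)$. That representation is irreducible because $q_D\not\equiv1$ \cite{Vi1}. It has no non-trivial quadratic self-twist, so $I$ is irreducible.

The image of
\[
H_1(G,\CS(U)\otimes\rho^\vee)\to I\otimes H_1(G,\rho^\vee)
\]
is $\mathrm{SL}_2(F)$-stable, so it is $I\otimes S$ for a subspace $S$. By \eqref{punct}, the composite with evaluation at $0\in U$ maps onto $H_1(G,\rho^\vee)$. Hence $S$ is the whole space. The long exact sequence now gives $H_0(G,A\otimes\rho^\vee)=0$, as required.

\medskip\noindent
{\bf Case 2}: $d=1$, $c=1$, $e\ge3$, $n=m_1=2e+1$ and $m_3=e+1$.

Here $\CT$ is empty, and we use another lattice. Put $t_0=q_D^{e/2}$ and $\varpi=t_0-1$. Then $I_n^\CO(\sigma_1,t_0)=I_n^\CO(\sigma_3)$, and we take $\CC=I_n^\CO(\sigma_3)/\Theta_3^\CO$. Thus
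\[
J/\varpi I_n^\CO(\sigma_1)=\Theta_3^\CO/\varpi.
\]
Its submodule $S:=J_1/\varpi\Theta_1^\CO$ has only null constituents. So $J_1$ is null.

Put $\CF=\CF_{\sigma_3}$ and $w=\sigma_1-\sigma_3$. The element $w$ has odd dimension $e$. By Lemma \ref{res}(a) and (b), $1$ is not a constituent of $\CF\Theta_1=\Theta_{w,e}$. On the other hand $\CF(\Theta_3^\CO/\varpi)=\CO/\varpi$ has trivial action. Hence $\CF S=0$. Writing $\nabla=\nabla_{\sigma_2}^\CO$ and $J'=\varpi^{-1}J_2\supset\nabla$, we obtain
\[
\CF(J'/\nabla)\cong\CO/\varpi.
\]

By \eqref{norm} and Proposition \ref{list}, the constituents of $(\Theta_2^\CO+J')/\nabla$ are $L_3$ and exceptional characters. So $G_e$ acts trivially on
\[
M:=\CF\bigl((\Theta_2^\CO+J')/\nabla\bigr).
\]
We have $\sigma_2-\sigma_3=i\HH$ with $0<i<e$. The $\ell$-torsion of $M$ embeds in $\CF(\nabla/\ell)$, which contains $1$ at most once by Lemma \ref{res}(c). Thus $M$ is a cyclic $\CO$-module, and its $\varpi$-torsion is $\CF(J'/\nabla)$.

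Apply Lemma \ref{trivconst}(a) to $\CF\Theta_2^\CO\subset I_e^\CO(i\HH)$, at a uniformizer of $D$. It shows that every quotient with trivial action is killed by $(q_D^{-i}-1)(t_0^{-1}-1)$, which is a unit times $\varpi$. So the image of $\CF\Theta_2^\CO$ in $M$ lies in $\CF(J'/\nabla)$.

It follows that $(\Theta_2^\CO+J')/J'$ is killed by $\CF$. Its constituents are therefore exceptional characters, and it is strongly null. The constituents of $(\Theta_2^\CO+J')/\Theta_2^\CO$ are $L_3$ and exceptional characters, which are null. Hence $\Theta_2^\CO+J'$ is null, and so is $J'\cong J_2$. This contradicts Lemma \ref{notnull}.

\medskip
This completes the proof of Proposition \ref{dich}, and with it the proof of Theorem \ref{main}.

\end{document}
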